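\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\Nm}{\mathrm{N}}
\newcommand{\tor}{\mathrm{tor}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sym}{\mathsf{S}}

\title[Virtual freeness and fields of constants]{Virtual freeness for semiabelian varieties and fields of constants}
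\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Omega$ be obtained from a finitely generated field of any characteristic by finitely many successive Galois extensions, possibly infinite, and let $k$ be its field of constants. We give a condition on $k$ alone under which $A(\Omega)$ is virtually free for every semiabelian variety $A/\Omega$. In characteristic $p$ the condition is that $k$ be finite. If $k$ is Galois over $\Q$, it is that $[k(\mu_n):k]\to\infty$. In general it is expressed by algebraic Hecke characters.

We also prove that the condition is best possible, up to boundedly generated extensions of $k$. The case of abelian varieties over boundedly generated extensions of $\Q$ is a theorem of Im and Larsen.
\end{abstract}

\maketitle

\section{Introduction}

We call a field $\Omega$ \emph{subnormal} if there is a tower
\begin{equation}
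\label{tower}
K=\Omega_0\subset\Omega_1\subset\cdots\subset\Omega_m=\Omega
\end{equation}
in which $K$ is finitely generated over its prime field and each step is Galois, of finite or infinite degree. The \emph{field of constants} $\kappa(\Omega)$ is the algebraic closure of the prime field in $\Omega$. Our question is when the group of points of a semiabelian variety over $\Omega$ is virtually free, that is, the direct sum of a finite group and a free abelian group.

For a field $F$, write $F^s$ for its separable closure, $G_F$ for $\Gal(F^s/F)$, and $F(d)$ for the compositum of the separable extensions of $F$ of degree $\le d$. Im and Larsen \cite[Theorem 1.1]{IL} proved that $A(K(d))$ is virtually free when $K$ is finitely generated over $\Q$ and $A$ is an abelian variety. Their proof uses the fact that $\Gal(K(d)/K)$ has finite exponent, together with Serre's theorem on homotheties, which is special to characteristic zero. We show that one need only restrict the constants, and we determine the exact restriction.

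Let $L\subset\bar\Q\subset\C$ be a number field. An \emph{algebraic Hecke character} of $L$ of \emph{type} $(n_\sigma)$ is a homomorphism $\psi$ from the group of fractional ideals prime to some $\ff$ to $\bar\Q^\times$ such that
$$\psi((\alpha))=\prod_{\sigma\colon L\to\bar\Q}\sigma(\alpha)^{n_\sigma}$$
for all totally positive $\alpha\equiv1\pmod\ff$. We call $\psi$ \emph{effective} if the integers $n_\sigma$ are non-negative and not all zero. Each embedding $\iota\colon\bar\Q\to\bar\Q_\ell$ gives a character $\psi_\iota\colon G_L\to\bar\Z_\ell^\times$ with $\psi_\iota(\Frob_\fp)=\iota\psi(\fp)$ for $\fp\nmid\ell\ff$ \cite{Weil}. Its reduction to $\bar\F_\ell^\times$ is denoted $\bar\psi_\iota$. For example, the absolute norm $\Nm$ gives the cyclotomic characters $\chi_\ell$.

We say a field $k\subset\bar\Q$ is \emph{Hecke-finite} if, for every number field $L$ and every effective character $\psi$ of $L$,
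\begin{enumerate}
\item[(H1)] no $\psi_\iota$ is trivial on $G_{kL}$, and
\item[(H2)] there are only finitely many $\ell$ for which some $\bar\psi_\iota$ is trivial on $G_{kL}$.
\end{enumerate}
We say a subfield of $\bar\F_p$ is \emph{Hecke-finite} if it is finite.

\begin{thm}
\label{main}
If $\Omega$ is subnormal and $\kappa(\Omega)$ is Hecke-finite, then $A(\Omega)$ is virtually free for every semiabelian variety $A/\Omega$.
\end{thm}

When the condition on the constants fails, both halves of virtual freeness can fail, already for abelian varieties and for $m=1$.

\begin{thm}
\label{converse}
Let $k$ be an algebraic extension of a prime field which is not Hecke-finite. Then there exist a Galois extension $\Omega$ of a finitely generated field, with $\kappa(\Omega)\subset k(d)$ for some $d$, and an abelian variety $A/\Omega$, such that $A(\Omega)_\tor$ is infinite and $A(\Omega)/A(\Omega)_\tor$ is not free.
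\end{thm}

Hecke-finiteness passes from $k$ to all subfields of $k(d)$ (Lemma~\ref{permanence}). The two theorems therefore form an equivalence: virtual freeness holds over all subnormal fields whose constants lie in some $k(d)$ if and only if $k$ is Hecke-finite. In the following cases Hecke characters disappear from the statement.

\begin{cor}
\label{cases}
Let $\Omega$ be subnormal.
\begin{enumerate}
\item Suppose $\Omega$ has characteristic $p>0$. Then $A(\Omega)$ is virtually free for all semiabelian (equivalently, all abelian) varieties $A/\Omega$ if and only if $\Omega$ contains only finitely many roots of unity.
\item Suppose $\kappa(\Omega)$ is Galois over $\Q$. Then $A(\Omega(d))$ is virtually free for all $d$ and all semiabelian varieties $A/\Omega(d)$ if and only if $[\Omega(\mu_n):\Omega]\to\infty$ as $n\to\infty$.
\item Suppose $\Omega$ is Galois over a finitely generated field $K$ of any characteristic, and each open subgroup of $\Gal(\Omega/K)$ has abelianization of finite exponent. Then $A(\Omega)$ is virtually free for all semiabelian varieties $A/\Omega$.
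\end{enumerate}
\end{cor}

The theorem of Im and Larsen follows from either (2) or (3). Part (2) applies as well to every Galois extension of $\Q(t_1,\ldots,t_r)$ which is regular over $\Q$, whatever its Galois group. Part (3) applies to fields generated by elements of unbounded degree, such as the compositum of all Galois extensions of $K$ with symmetric or non-abelian simple Galois group. (The group of this compositum has a normal subgroup which is a product of non-abelian simple groups, with quotient of finite exponent.)

We mention the earlier work which is closest to ours.

\begin{enumerate}[leftmargin=10pt, labelwidth=0pt, labelsep=5pt, align=left]
\item[1.]\textbf{Freeness.} Moon \cite[Proposition 7]{Moon} showed that over a Galois extension of a number field, finiteness of the torsion implies freeness modulo torsion. Asayama and Taguchi \cite{AT} applied this to semiabelian varieties. In characteristic zero they obtained virtual freeness, with probability $1$, over the largest Galois extension of $K$ fixed by $n\ge2$ random elements of $G_K$. Since two random elements of $\hat\Z$ almost surely generate an open subgroup, Corollary~\ref{cases}(1) gives the same conclusion in characteristic $p$.

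\item[2.]\textbf{Torsion.} Gajda and Petersen \cite[Lemma 2.5]{GP} proved a finiteness theorem for Tate module coinvariants over extensions of finite exponent. Ozeki and Taguchi \cite[Theorem 2.12, Proposition 3.5]{OT} gave ramification criteria for the related property of Kummer-faithfulness, and showed that over abelian extensions of $\Q$ it can be tested on tori. In characteristic $p$, Zarhin \cite[Theorems 2.18, 2.19]{Z14} treated torsion over Galois extensions with finite constant field, assuming that the center of the endomorphism algebra is a product of totally real fields. Corollary~\ref{cases}(1) needs no such assumption.

\item[3.]\textbf{Determinants.} The passage from mod $\ell$ characters to Hecke characters is due to Serre \cite{Serre}, and Larson and Vaintrob \cite{LV} developed it for determinants of subquotients of $A[\ell]$. Lemma~\ref{hecke} is a qualitative form of their results. Zarhin \cite{Z99} related torsion over abelian and cyclotomic extensions to the multiplicities with which a CM field acts on the Lie algebra; the same multiplicities govern our counterexamples.
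\end{enumerate}

In \S2, we follow Moon to reduce Theorem~\ref{main} to the finiteness of torsion. If $\Omega/K$ is Galois, the torsion of $A(\Omega)$ is a $G_K$-module, so we can take determinants, and these are trivial on $G_\Omega$. For a longer tower the torsion need not be $G_K$-stable, and in \S3 we use Clifford's theorem to find a substitute. In \S4, we show that a fixed power of each determinant comes from the constant field, where it is recognized by its positive weight. In \S5, we reverse the argument, realizing a given Hecke character as the determinant of a family of abelian varieties over a unitary Shimura variety.

We should make two limitations explicit. For an individual field of characteristic zero, Hecke-finiteness is not necessary if one considers only abelian varieties, as Ribet's theorem on cyclotomic extensions \cite[Appendix]{KL} shows. Also, Im and Larsen used their theorem to prove Larsen's infinite rank conjecture for elliptic curves; we obtain no new case of that conjecture.

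\section{Hecke-finite fields and Moon's descent}

This section collects the formal properties of Hecke-finiteness and reduces Theorem~\ref{main} to a statement about torsion. Note that if $\psi$ is effective, so are its positive powers and its composition with the norm from a finite extension $L'/L$. The latter operation restricts $\psi_\iota$ to $G_{L'}$. Two characters of $L$ of the same type have a common positive power.

\begin{lem}
\label{permanence}
Let $k$ be algebraic over a prime field.
\begin{enumerate}
\item If $k$ is Hecke-finite and $k'/k$ is Galois of finite exponent, then every subfield of $k'$ is Hecke-finite. In particular, this holds for $k(d)$ and for finite extensions of $k$.
\item If $k\subset\bar\Q$ is Hecke-finite, then $[k(\mu_n):k]\to\infty$.
\item If $k$ is Galois over $\Q$ and $[k(\mu_n):k]\to\infty$, then $k$ is Hecke-finite.
\end{enumerate}
\end{lem}

\begin{proof}
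(1) Passage to subfields is clear. Let $e$ be the exponent of $\Gal(k'/k)$. If a character of $G_L$ is trivial on $G_{k'L}$, its $e$th power is trivial on $G_{kL}$, so we apply the definition to $\psi^e$. In characteristic $p$, a procyclic group of finite exponent is finite.

(2) Otherwise there is $c\ge1$ which kills $\Gal(k(\mu_n)/k)$ for infinitely many $n$, and hence for all powers of one prime or for infinitely many primes. The character $\Nm^c$ of $\Q$ then violates (H1) or (H2).

(3) Let $\psi$ be an effective character of $L$; we may assume $L/\Q$ is Galois. The product of the characters $\fa\mapsto\psi(\tau\fa)$ over $\tau\in\Gal(L/\Q)$ has constant type $\sum n_\sigma>0$, so some power of it is $\Nm^c$ with $c\ge1$. The Galois characters attached to the factors are the $G_\Q$-conjugates of $\psi_\iota$, and $G_{kL}$ is normal in $G_\Q$. So if $\psi_\iota$ is trivial on $G_{kL}$, then so is $\chi_\ell^c$, and $[k(\mu_{\ell^\infty}):k]\le c[L:\Q]$, which is impossible. If $\bar\psi_\iota$ is trivial on $G_{kL}$, then likewise $[k(\mu_\ell):k]\le c[L:\Q]$, which holds for only finitely many $\ell$.
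\end{proof}

If $K'/K$ is finite and separable, composing \eqref{tower} with $K'$ gives a tower of the same kind from $K'$ to $K'\Omega$. Since $\Omega$ is regular over the perfect field $\kappa(\Omega)$, the extension $\kappa(K'\Omega)/\kappa(\Omega)$ is finite. The hypotheses of Theorem~\ref{main} are therefore preserved by this operation, which we call \emph{enlarging $K$}. If $K'\subset\Omega$, it does not change $\Omega$. In particular, we may always assume that $A$ is defined over $K$.

\begin{lem}
\label{MW}
If $A$ is a semiabelian variety over a finitely generated field $K$, every subgroup of $A(K)$ of finite rank is finitely generated.
\end{lem}

\begin{proof}
After a finite extension of $K$, we may assume $A$ is an extension of an abelian variety by a split torus. The Mordell--Weil--N\'eron theorem \cite[Chapter 6]{Lang} reduces us to subgroups of $K^\times$. Let $R$ be a normal finitely generated domain with fraction field $K$. Then $R^\times$ is finitely generated \cite[Chapter 2, \S7]{Lang}, and $K^\times/R^\times$ embeds in the free abelian group of Weil divisors.
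\end{proof}

\begin{prop}
\label{descent}
Let $A$ be a semiabelian variety over a subnormal field $\Omega$. If $A(\Omega)_\tor$ is finite, then $A(\Omega)$ is virtually free.
\end{prop}

\begin{proof}
Let $t=|A(\Omega)_\tor|$, and let $\Lambda\subset A(\Omega)$ have finite rank. Enlarging $K$ inside $\Omega$, we may assume each element of $\Lambda$ has a non-zero multiple in $A(K)$. If $Q\in A(\Omega_i)$ and $nQ\in A(K)$ for some $n\ge1$, then $\sigma Q-Q$ is torsion for all $\sigma\in\Gal(\Omega_i/\Omega_{i-1})$, so $tQ\in A(\Omega_{i-1})$. Descending the tower, we get $t^m\Lambda\subset A(K)$. By Lemma~\ref{MW}, $t^m\Lambda$ is finitely generated, and hence so is $\Lambda$.

Thus $A(\Omega)/A(\Omega)_\tor$ is a countable torsion-free group whose subgroups of finite rank are finitely generated. Such a group is free by Pontryagin's criterion (see \cite[Lemma 2.4]{IL}).
\end{proof}

\section{Clifford's theorem}

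In this section, $A$ is an abelian variety over a finitely generated field $K$ of characteristic $p\ge0$. For every prime $\ell$, including $\ell=p$, we put
$$T_\ell(A)=\varprojlim_j A(K^s)[\ell^j],\qquad V_\ell(A)=T_\ell(A)\otimes\Q.$$
The notation $A[\ell]$ is used only for $\ell\ne p$. We first record the standard results we need.

\begin{prop}
\label{facts}
The following statements hold.
\begin{enumerate}
\item If an abelian variety is semistable at a discrete valuation of residue characteristic $\neq\ell$, then inertia acts unipotently on $T_\ell$. It is semistable there if its $\ell$-torsion is rational and $\ell\ge3$.
\item Let $B$ be an abelian variety with good reduction over a finite unramified extension of $\Q_\ell$. Each simple subquotient of $B[\ell]$ under inertia is a line over some $\F_{\ell^f}$, on which inertia acts by $\vartheta^{a_0+a_1\ell+\cdots+a_{f-1}\ell^{f-1}}$. Here $\vartheta$ is a fundamental character of level $f$, and $a_i\in\{0,1\}$.
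\item If $B$ is an abelian variety over a finite extension of $\Q_\ell$, there is a functorial decomposition
$$V_\ell(B)\otimes\C_\ell\cong(\Lie(B)\otimes\C_\ell(1))\oplus(\Lie(B^\vee)^*\otimes\C_\ell).$$
A $\Q_\ell^\times$-valued character of Hodge--Tate weight $d$ agrees with $\chi_\ell^d$ on an open subgroup of inertia.
\item Let $X$ be a smooth geometrically connected variety over $L$, where either $L$ is a number field, or $L$ is finite and $X$ is projective. Then the image of $\pi_1(X_{\bar L})$ in $\pi_1(X)^{\mathrm{ab}}$ is finite.
\end{enumerate}
\end{prop}

\begin{proof}
For (1), see \cite[3.5, 4.7]{SGA7}. Part (2) is Raynaud's theorem \cite[3.4.4]{Raynaud}. For (3), see \cite{Tate, Fontaine}. Part (4) is due to Katz and Lang \cite[Theorems 1, 2]{KL}.
\end{proof}

Let $L=\kappa(K)$. A \emph{good model} of $A$ consists of a smooth geometrically connected variety $X/L$ with function field $K$, an abelian scheme $\cA/X$ with generic fiber $A$, and a point $x\in X(L)$, with fiber $B=\cA_x$, such that:
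\begin{itemize}
\item if $p=0$, then $B$ is everywhere semistable;
\item if $p>0$, then the fibers of $\cA$ have constant $p$-rank, $X$ is dense open in a smooth projective variety $\bar X$, and $A$ is semistable at every codimension $1$ point of $\bar X$.
\end{itemize}
A good model exists after a finite separable extension of $K$. For $p>0$, one adjoins $A[\ell]$ for one odd $\ell\ne p$, takes a generically \'etale alteration \cite[Theorem 4.1]{dJ}, shrinks $X$, and extends the constants.

Given a good model, $G_K$ acts on $A[\ell]$ and $V_\ell(A)$ through $\pi_1(X)$. The point $x$ gives a section $G_L\to\pi_1(X)$, along which these representations restrict to $B[\ell]$ and to a subrepresentation of $V_\ell(B)$. This is true for $\ell=p$ as well, since constancy of the $p$-rank implies that $\cA[p^j]$ has a finite \'etale quotient with the same geometric points.

Fix $n\ge1$ and put $e=n!$. For a profinite group $H$, let $H^e$ be the closed subgroup generated by the $e$th powers. Let $V$ be a continuous representation of a profinite group $G$, of dimension $\le n$ over $\F_\ell$ or $\Q_\ell$. By Clifford's theorem, each factor in a composition series of $V$ is the direct sum of its $G^e$-isotypic components. We call these components the \emph{blocks} of $V$. There are at most $n$ of them, and $G$ permutes them.

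\begin{lem}
\label{clifford}
Let $N=N_m\lhd\cdots\lhd N_0=G$ be closed subgroups, and let $G'$ be an open subgroup of $G$ which stabilizes every block of $V$. Put $r=e^2(ne)^m$. If $V^N\ne0$, then $V^{\oplus r}$ has a non-zero $G'$-subquotient whose determinant is trivial on $N\cap G'$.
\end{lem}

\begin{proof}
Let $\cD_i$ be the set of determinants of the composition factors of $V$ as an $N_i^e$-module. Let $i\ge1$, and let $W$ be such a factor. Choose a composition factor $U$ of $V$ as an $N_{i-1}$-module in which $W$ occurs. As $N_i^e$ is normal in $N_{i-1}$, the module $U$ is semisimple over $N_i^e$, and $N_{i-1}$ permutes its isotypic components. There are at most $n$ components, so $N_{i-1}^e$ stabilizes each of them.

The component of type $W$ is $W^{\oplus s}$ with $1\le s\le n$. Its determinant as an $N_{i-1}^e$-module is a non-empty product of at most $n$ members of $\cD_{i-1}$. Since $s$ divides $e$, it follows that $(\det W)^e$ is the restriction to $N_i^e$ of a non-empty product of at most $ne$ members of $\cD_{i-1}$.

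The trivial character lies in $\cD_m$. By descending induction, some non-empty product of at most $(ne)^m$ members of $\cD_0$ is trivial on $N^e$. On $G^e\cap G'$, the $e$th power of each member of $\cD_0$ is the determinant of a sum of between $1$ and $e$ copies of a block. So there is a non-empty direct sum $W'$ of at most $e(ne)^m$ blocks whose determinant is trivial on $N^e\cap G'$. If $g\in N\cap G'$, then $g^e\in N^e\cap G'$, so $W'^{\oplus e}$ has the required property.
\end{proof}

To use this for infinitely many $\ell$ at once, we need $G'$ to be independent of $\ell$.

\begin{lem}
\label{uniform}
Suppose $A$ has a good model, and take $G=G_K$ and $n=2\dim A$. Then there is an open subgroup of $G_K$ which stabilizes every block of $A[\ell]$ for all sufficiently large $\ell$.
\end{lem}

\begin{proof}
Numbering the blocks gives homomorphisms $\varepsilon_\ell\colon\pi_1(X)\to\Sym_n$. We show that only finitely many different homomorphisms occur.

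Let $\ell>e+1$. Suppose distinct eigenvalues of $g\in G_K$ on $A[\ell]$ have distinct $e$th powers. Since $\ell\nmid e$, the operator $g$ is then a polynomial in $g^e$. It therefore stabilizes every block, so $\varepsilon_\ell(g)=1$. This applies in particular if $g$ is unipotent.

If $p>0$, Proposition~\ref{facts}(1) and purity of the branch locus now show that $\varepsilon_\ell$ factors through $\pi_1(\bar X)$. This group is topologically finitely generated, so we are done.

If $p=0$, then $\pi_1(X)$ is generated by the section $G_L$ and the topologically finitely generated group $\pi_1(X_{\bar L})$. By the Hermite--Minkowski theorem, it is enough to show that $\varepsilon_\ell|_{G_L}$ is unramified at every finite place $v$ when $\ell$ is large. For $v\nmid\ell$, inertia acts unipotently. For $v\mid\ell$, Proposition~\ref{facts}(2) applies. We can write all the characters which occur with a common level $f$, by repeating their digits $a_i$ periodically. The inertia group is generated by those $g$ for which $\vartheta(g)$ generates $\F_{\ell^f}^\times$. For such $g$, a ratio of two eigenvalues is $\vartheta(g)^b$ with $|b|\le(\ell^f-1)/(\ell-1)$. As $|eb|<\ell^f-1$, this ratio is an $e$th root of unity only if $b=0$. Hence $\varepsilon_\ell(g)=1$.
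\end{proof}

\begin{prop}
\label{dichotomy}
Let $\Omega$ be as in \eqref{tower}, and suppose $A(\Omega)_\tor$ is infinite. After enlarging $K$ and replacing $A$ by a power, $A$ has a good model and one of the following holds:
\begin{enumerate}
\item[(a)] for some $\ell$, a non-zero $G_K$-subquotient of $V_\ell(A)$ has determinant trivial on $G_\Omega$;
\item[(b)] for infinitely many $\ell$, a non-zero $G_K$-subquotient of $A[\ell]$ has determinant trivial on $G_\Omega$.
\end{enumerate}
\end{prop}

\begin{proof}
First enlarge $K$ so that $A$ has a good model. Either $V_\ell(A)^{G_\Omega}\ne0$ for some $\ell$, or $A[\ell]^{G_\Omega}\ne0$ for infinitely many $\ell$. Apply Lemma~\ref{clifford} with $N_i=G_{\Omega_i}$. In the first case take $G'$ to be the stabilizer of the blocks, and in the second take the group given by Lemma~\ref{uniform}. Replacing $K$ by the fixed field of $G'$ and $A$ by $A^r$, we obtain (a) or (b). Both statements persist when $K$ is enlarged again to obtain a good model.
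\end{proof}

\section{The Katz--Lang theorem and Hecke characters}

In this section, we descend the determinants of Proposition~\ref{dichotomy} to the field of constants and complete the proof of Theorem~\ref{main}. The prime $\ell=p$ requires a separate argument, for which we use a comparison of Hodge bundles along \'etale isogenies, following R\"ossler \cite{Rossler}.

\begin{lem}
\label{p-unipotent}
Let $K$ be the function field of a smooth projective curve $C$ over a finite field of characteristic $p$, and let $A/K$ be everywhere semistable. Then every inertia group acts unipotently on $V_p(A)$.
\end{lem}

\begin{proof}
Let $T=T_p(A)$. Its image $H_j\cong T/p^jT$ in $A(K^s)[p^j]$ is $G_K$-stable, so it defines a finite \'etale subgroup scheme of $A$. Let $\cA_j/C$ be the identity component of the N\'eron model of $A/H_j$, and let $\omega_j$ be the determinant of its sheaf of invariant differentials. The scheme $\cA_j$ is semiabelian, so $\deg\omega_j\ge0$ \cite[V.2.2]{FC}.

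The map $\cA_j\to\cA_{j+1}$ is \'etale on the generic fiber and so gives a non-zero map $\omega_{j+1}\to\omega_j$. The degrees are therefore non-increasing, and they are constant for $j\ge j_0$, say. For such $j$ the map $\omega_{j+1}\to\omega_j$ is an isomorphism, so $\cA_j\to\cA_{j+1}$ is \'etale over all of $C$. Consequently, for each $j\ge1$, the kernel $\cH$ of $\cA_{j_0}\to\cA_{j_0+j}$ is \'etale over $C$. Its generic fiber is $H=H_{j_0+j}/H_{j_0}\cong T/p^jT$.

Let $R$ be the completed strict henselization of $C$ at a closed point, and $\bar R$ its integral closure in an algebraic closure of its fraction field. For a semistable abelian variety over this fraction field, the quotient of the $p^j$-torsion by the part which extends to a finite subgroup scheme of the semiabelian model is constant \cite[III.7.3]{FC}. So for $g$ in the inertia group and $y\in H$, the point $gy-y$ lies in $\cA_{j_0}(\bar R)$, and hence in $\cH(\bar R)$. Since $\cH$ is \'etale, $\cH(\bar R)=\cH(R)$, so $g$ fixes $gy-y$. Thus $(g-1)^2=0$ on $T/p^jT$ for every $j$.
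\end{proof}

\begin{prop}
\label{constant}
Suppose $A/K$ has a good model, and let $L=\kappa(K)$.
\begin{enumerate}
\item There is $c\ge1$ such that $(\det W)^c$ is trivial on $G_{K\bar L}$ for all $\ell\ne p$ and all $G_K$-subquotients $W$ of $V_\ell(A)$ or $A[\ell]$.
\item If $p>0$ and $W$ is a $G_K$-subquotient of $V_p(A)$, then $\det W$ has finite image on $G_{K\bar L}$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The character $\det W$ factors through $\pi_1(X)$. If $p>0$, it factors through $\pi_1(\bar X)$, by Proposition~\ref{facts}(1) and purity. Now apply Proposition~\ref{facts}(4).

(2) There is nothing to prove if $\dim X=0$. Suppose $K$ is a global function field. Then no model is needed: after a finite separable extension $A$ is semistable, $\det W$ is everywhere unramified by Lemma~\ref{p-unipotent}, and Proposition~\ref{facts}(4) applies.

In general, let $Z\subset\Z_p^\times$ be the image of $\pi_1(X_{\bar L})$ under $\det W$. Its Frattini quotient is finite and corresponds to a connected finite \'etale cover of $X_{\bar L}$. By Bertini's theorem \cite[Th\'eor\`eme 6.3]{Jou}, there is a smooth curve $C\subset X_{\bar L}$ over which this cover remains connected. Then $\pi_1(C)$ maps onto $Z$. Descend $C$ to a curve $C_0$ over a finite extension of $L$, and let $A_0$ be the generic fiber of $\cA$ over $C_0$.

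Each point of $A(K^s)[p^j]$ is defined over the function field of a connected finite \'etale cover $X'\to X$. It extends to a section over $X'$, because $X'$ is normal and $\cA[p^j]$ is finite. Restricting these sections gives separable points of $A_0$. Distinct points remain distinct, as one sees in the \'etale quotient of $\cA[p^j]$. Hence, as a representation of $\pi_1(C_0)$, the space $W$ is a subquotient of $V_p(A_0)$. By the case of global function fields, $Z$ is finite.
\end{proof}

\begin{lem}
\label{weights}
Let $B$ be an abelian variety over a finite field, and let $s\ge1$. Then $\det(\Frob|W)^s\ne1$ if $W$ is a non-zero subquotient of $V_\ell(B)$ for any $\ell$, or of $B[\ell]$ for any sufficiently large $\ell$.
\end{lem}

\begin{proof}
The Frobenius endomorphism is annihilated by its characteristic polynomial, whose roots are algebraic integers all of whose complex absolute values exceed $1$. The determinant is the image in $\bar\Z_\ell$ or $\bar\F_\ell$ of a product $\beta$ of between $1$ and $2\dim B$ of these roots. There are finitely many such $\beta$, and each $\beta^s-1$ is a non-zero algebraic integer.
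\end{proof}

\begin{lem}
\label{hecke}
Let $B$ be a semistable abelian variety over a number field $L$, and fix an embedding $\iota\colon\bar\Q\to\bar\Q_\ell$ for each $\ell$.
\begin{enumerate}
\item[(a)] Let $W$ be a non-zero subquotient of $V_\ell(B)$. For $\sigma\colon L\to\bar\Q$, let $d_\sigma$ be the multiplicity of the Hodge--Tate weight $1$ in $W$ at the place defined by $\iota\sigma$. Then there exist $h\ge1$ and an effective $\psi$ of type $(hd_\sigma)$ with $(\det W)^h=\psi_\iota$.
\item[(b)] Let $W_\ell$ be a non-zero subquotient of $B[\ell]$ for each $\ell$ in an infinite set. Then there exist $h\ge1$ and an effective $\psi$ with $(\det W_\ell)^h=\bar\psi_\iota$ for infinitely many $\ell$.
\end{enumerate}
\end{lem}

\begin{proof}
In case (a), Proposition~\ref{facts}(3) shows that some power $\delta=(\det W)^a$ equals $\chi_\ell^{n_v}$ on the inertia group at each $v\mid\ell$, where $n_v=ad_\sigma$ if $\iota\sigma$ defines $v$. In case (b), put $\delta=\det W_\ell$. The norm to $\F_\ell$ of a fundamental character is the mod $\ell$ cyclotomic character at a place unramified over $\Q$. So for large $\ell$, Proposition~\ref{facts}(2) shows that $\delta$ equals $\chi_\ell^{n_v}\bmod\ell$ on inertia at $v\mid\ell$, with $0\le n_v\le2\dim B$.

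In either case put $n_\sigma=n_v$, where $v$ is defined by $\iota\sigma$. In case (b) we pass to an infinite set of $\ell$ on which $(n_\sigma)$ is constant.

By Proposition~\ref{facts}(1), $\delta$ is unramified at the finite places not dividing $\ell$. Regarding $\delta$ as a character of ideals, Artin reciprocity gives
\begin{equation}
\label{reciprocity}
\delta((\alpha))=\prod_{v\mid\ell}\Nm_{L_v/\Q_\ell}(\alpha)^{n_v}=\iota\Bigl(\prod_\sigma\sigma(\alpha)^{n_\sigma}\Bigr)
\end{equation}
for totally positive $\alpha$ prime to $\ell$. In case (b) this is to be read in $\bar\F_\ell$. It follows that $\prod\sigma(u)^{n_\sigma}=1$ for each totally positive unit $u$; in case (b) we use that the congruence holds modulo infinitely many primes.

Let $h^+$ be the narrow class number of $L$. We can now define $\psi(\fa)=\prod\sigma(\alpha)^{n_\sigma}$, where $\alpha$ is any totally positive generator of $\fa^{h^+}$. This is an algebraic Hecke character of type $(h^+n_\sigma)$. By \eqref{reciprocity} and Chebotarev's theorem, $\delta^{h^+}$ is $\psi_\iota$ in case (a) and $\bar\psi_\iota$ in case (b). If all $n_\sigma$ were zero, we would have $\delta^{h^+}=1$, contradicting Lemma~\ref{weights} for the reduction of $B$ at a good prime not dividing $\ell$. So $\psi$ is effective.
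\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{descent}, it is enough to show that $A(\Omega)_\tor$ is finite. By Lemma~\ref{permanence}, every finite extension of $\Omega$ has only finitely many roots of unity, so every torus over $\Omega$ has finite torsion. We may therefore assume that $A$ is an abelian variety.

Suppose $A(\Omega)_\tor$ is infinite, and make the replacements of Proposition~\ref{dichotomy}. The field $k=\kappa(\Omega)$ is still Hecke-finite, and it contains $L=\kappa(K)$. Let $W$ range over the subquotients given by (a) or (b) of that proposition. By Proposition~\ref{constant}, there is a single $c\ge1$ such that each $(\det W)^c$ is the pullback of a character $\varphi_W$ of $G_L$. The image of $G_\Omega$ in $G_L$ is $G_k$, so $\varphi_W$ is trivial on $G_k$. Restricting along the section defined by $x$, we see that $\varphi_W$ is the $c$th power of the determinant of a non-zero subquotient of $V_\ell(B)$ in case (a), and of $B[\ell]$ in case (b).

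If $p>0$, then $k$ is finite, and this contradicts Lemma~\ref{weights} with $s=c[k:L]$. If $p=0$, let $\psi$ be the character given by Lemma~\ref{hecke}. Then $\psi^c$ violates (H1) in case (a) and (H2) in case (b).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cases}]
Put $k=\kappa(\Omega)$.

(1) The roots of unity in $\Omega$ form the group $k^\times$. If $k$ is finite, Theorem~\ref{main} applies. If not, any elliptic curve over $\F_p$ has infinitely many torsion points over $k$.

(2) We have $[\Omega(\mu_n):\Omega]=[k(\mu_n):k]$. If this tends to infinity, then $k$ is Hecke-finite by Lemma~\ref{permanence}(3). The field $\Omega(d)$ is subnormal and its constants are Galois of finite exponent over $k$, so Lemma~\ref{permanence}(1) and Theorem~\ref{main} apply. Otherwise $\Omega(d)^\times$ has infinite torsion for some $d$.

(3) The group $\Gal(k/\kappa(K))$ is a quotient of $\Gal(\Omega/K)$. In characteristic $p$ it is procyclic of finite exponent, and hence finite. In characteristic zero, let $\psi$ be an effective character of $L$, where we may assume $L\supset\kappa(K)$. The abelianization of $\Gal(kL/L)$ has finite exponent $e$, so a character of $G_L$ trivial on $G_{kL}$ has trivial $e$th power. Since $\Q$ is Hecke-finite by Lemma~\ref{permanence}(3), so is $k$.
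\end{proof}

\section{The Shimura construction}

In this section, we prove Theorem~\ref{converse}. The first lemma converts infinite torsion into a failure of freeness, without introducing new constants.

\begin{lem}
\label{kummer}
Let $K$ be finitely generated, $\Omega/K$ Galois, and $A/K$ a non-zero abelian variety. Let $\cO\subset\mathrm{End}_K(A)$ be an order in a number field. Suppose $\beta_1,\beta_2,\ldots\in\cO$ are separable isogenies of degree $>1$ such that $\ker(\beta_1\cdots\beta_i)\subset A(\Omega)$ for all $i$. Then there is a field $\Omega'\supset\Omega$, Galois over a finitely generated field, such that $\kappa(\Omega')=\kappa(\Omega)$, the group $A(\Omega')_\tor$ is infinite, and $A(\Omega')/A(\Omega')_\tor$ is not free.
\end{lem}

\begin{proof}
Let $Q_0$ be the generic point of $A$, choose $Q_i$ with $\beta_iQ_i=Q_{i-1}$, and put $\Omega'=\bigcup_i\Omega(Q_i)$. Each $\Omega(Q_i)$ is isomorphic over $\Omega$ to the function field of $A$, so $\kappa(\Omega')=\kappa(\Omega)$. By the hypothesis on kernels, $\Omega'$ is generated by $\Omega$ and all solutions of the equations $\beta_1\cdots\beta_iQ=Q_0$. It is therefore Galois over $K(Q_0)$. The same hypothesis shows that the torsion is infinite.

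Since $Q_i$ is generic, $\cO Q_i\cong\cO$, and since $\beta_i$ is not a unit, $\cO Q_{i-1}\subsetneq\cO Q_i$. The union of these groups is torsion-free of finite rank and is not finitely generated. It embeds in $A(\Omega')/A(\Omega')_\tor$, which therefore cannot be free.
\end{proof}

By a \emph{signature} we mean a triple $(E,w,r)$, where $E\subset\bar\Q$ is a number field, $w\ge1$, and $r$ is a function from the embeddings $\tau\colon E\to\C$ to $\Z_{\ge0}$ with $r(\tau)+r(\bar\tau)=w$, of one of the following kinds:
\begin{enumerate}
\item[(i)] $E=\Q$ and $w=2$;
\item[(ii)] $E$ is a CM field and $w=1$;
\item[(iii)] $E$ is a CM field and $0<r(\tau)<w$ for some $\tau$.
\end{enumerate}
If $\cO_E$ acts on an abelian variety and $\lambda\mid\ell$ is a prime of $E$, we write $T_\lambda$ for the $\lambda$-component of its Tate module $T_\ell$.

\begin{prop}
\label{family}
Let $(E,w,r)$ be a signature and $S$ a non-empty set of primes. For each $\ell\in S$, let $\iota\colon\bar\Q\to\bar\Q_\ell$ be an embedding with $\iota(E)\subset\Q_\ell$, and let $\lambda$ be the prime of $E$ which it defines. For every sufficiently large number field $L'$ Galois over $\Q$, there exist a finitely generated field $K$ with $\kappa(K)=L'$ and an abelian variety $A/K$ with an action of $\cO_E$, such that $T_\lambda\cong\Z_\ell^w$ and:
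\begin{enumerate}
\item the image of $G_{K\bar\Q}$ in $\prod_{\ell\in S}\GL(T_\lambda)$ is an open subgroup of $\prod_{\ell\in S}\SL(T_\lambda)$;
\item there exist $h\ge1$ and an algebraic Hecke character $\psi'$ of $L'$, of type $\bigl(h\,r(\sigma^{-1}|_E)\bigr)_{\sigma\in\Gal(L'/\Q)}$, such that $(\det T_\lambda)^h=\psi'_\iota$ for all $\ell\in S$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\mathbf{H}$ be $\SL_2$ in case (i) and the trivial group in case (ii). In case (iii), let $\mathbf{H}$ be the special unitary group, regarded over $\Q$, of a hermitian form on $E^w$ with signatures $(r(\tau),r(\bar\tau))$. There is an abelian scheme $\cA$ with $\cO_E$-action over a smooth geometrically connected variety $X$ over a number field, with the following properties: the first homology of a complex fiber has rank $w$ over $\cO_E$; each $\tau$ occurs in the Lie algebra with multiplicity $r(\tau)$; and the topological monodromy group is an arithmetic subgroup of $\mathbf{H}(\Q)$. In case (i) take the Legendre family, and in case (ii) a CM abelian variety over a point. In case (iii) take the universal family over a connected PEL Shimura variety of sufficiently high level \cite{Shimura}, \cite[\S4]{Deligne}.

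Take $L'$ large enough that it contains $E$, that $X$, $\cA$, and the action are defined over it, and that some $x\in X(L')$ has semistable fiber $B$. Let $A$ be the generic fiber over $K=L'(X)$.

In case (ii), statement (1) is trivial. Otherwise $\mathbf{H}$ is simply connected and almost $\Q$-simple, and $\mathbf{H}(\R)$ is not compact. By strong approximation \cite[Theorem 7.12]{PR}, the closure of the monodromy group is open in the finite adelic points of $\mathbf{H}$. In case (iii), the equality $E_\lambda=\Q_\ell$ forces $\lambda\ne\bar\lambda$, so $\SL(T_\lambda\otimes\Q)$ is a direct factor of $\mathbf{H}(\Q_\ell)$, as it is in case (i). Projecting onto these factors gives (1).

By (1), $\det T_\lambda$ is a character of $G_{L'}$, and it can be computed on $B$. Fix one $\ell\in S$. On $\Lie(B)\otimes_{L',\iota\sigma}\bar\Q_\ell$, the field $E$ acts through the embeddings $\iota\sigma\tau$, with multiplicities $r(\tau)$. We have $\iota\sigma\tau=\iota|_E$ exactly when $\tau=\sigma^{-1}|_E$. By Proposition~\ref{facts}(3), the weight $1$ therefore has multiplicity $r(\sigma^{-1}|_E)$ in $T_\lambda\otimes\Q$ at the place defined by $\iota\sigma$. Lemma~\ref{hecke}(a) gives $h$ and $\psi'$ satisfying (2) for this $\ell$. Finally, the $E_\lambda$-linear determinant of Frobenius at a good prime not dividing $\ell$ lies in $E$ and is independent of $\lambda$ \cite[Theorem 2.1.2]{Ribet}. So the same $h$ and $\psi'$ work for all $\ell\in S$.
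\end{proof}

\begin{proof}[Proof of Theorem~\ref{converse}]
Suppose first that $k$ is an infinite subfield of $\bar\F_p$. Choose a strictly increasing chain of subfields $\F_{p^{n_i}}\subset k$, and let $A/\F_p$ be an elliptic curve with Frobenius endomorphism $F$. The isogenies $F^{n_i}-1$ are separable, have kernels $A(\F_{p^{n_i}})\subset A(k)$, and each divides the next in $\Z[F]$. Their degrees tend to infinity. After passing to a subsequence, Lemma~\ref{kummer} applies with $K=\F_p$ and $\Omega=k$.

Now let $k\subset\bar\Q$. There exist an effective character $\psi$ of a number field $L$, a set $S$ of primes, and an embedding $\iota$ for each $\ell\in S$, such that one of the following holds:
\begin{enumerate}
\item[(a)] $S=\{\ell\}$, and $\psi_\iota$ is trivial on $G_{kL}$;
\item[(b)] $S$ is infinite, and $\bar\psi_\iota$ is trivial on $G_{kL}$ for all $\ell\in S$.
\end{enumerate}
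Composing with a norm and taking a power, we may assume that $L/\Q$ is Galois, with group $\Gamma$, and that $\psi$ takes values in $L$. We write the type of $\psi$ as $\theta=\sum n_\sigma\sigma\in\Z[\Gamma]$.

We next extract a signature from $\theta$. Let $D\subset\Gamma$ be the decomposition group of the prime defined by $\iota$. In case (b), shrink $S$ so that $D$ does not depend on $\ell$. For $\gamma\in D$, the embeddings $\iota\gamma$ and $\iota$ of $L$ differ by an automorphism of $\bar\Q_\ell/\Q_\ell$, so $\gamma\circ\psi$ also satisfies (a) or (b). Replacing $\psi$ by $\prod_{\gamma\in D}\gamma\circ\psi$, we may assume that $D$ is contained in
$$\Delta=\{\gamma\in\Gamma\mid\gamma\theta=\theta\}.$$
The field $E=L^\Delta$ then satisfies $\iota(E)\subset\Q_\ell$ for all $\ell\in S$.

The type of an algebraic Hecke character is pure \cite{Weil}: there is an integer $w$ such that $n_\sigma+n_{\rho\sigma}=w$ for all $\sigma\in\Gamma$ and all complex conjugations $\rho\in\Gamma$. Here $w>0$, since $\psi$ is effective. Thus $\rho\theta=w\sum_\sigma\sigma-\theta$. It follows that each $\rho$ normalizes $\Delta$, and that all of them lie in the same coset of $\Delta$. If this coset is trivial, then $n_\sigma=w/2$ for all $\sigma$ and $E=\Q$. Otherwise all complex conjugations induce the same non-trivial automorphism of $E$, so $E$ is a CM field.

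Since $n_{\gamma\sigma}=n_\sigma$ for $\gamma\in\Delta$, we may define $r(\sigma^{-1}|_E)=n_\sigma$. Purity gives $r(\tau)+r(\bar\tau)=w$. If $E=\Q$, divide $r$ and $w$ by $w/2$. If $r$ takes only the values $0$ and $w$, divide both by $w$. In all cases we obtain a signature such that $r(\sigma^{-1}|_E)$ is proportional to $n_\sigma$.

Apply Proposition~\ref{family} with $L'\supset L$. The types of $\psi'$ and $\psi\circ\Nm_{L'/L}$ are positive multiples of each other, so these characters have a common positive power. Put $M_\ell=T_\lambda$ in case (a) and $M_\ell=T_\lambda/\ell T_\lambda\cong A[\lambda]$ in case (b). Then there is $c\ge1$ such that
\begin{equation}
\label{bounded}
(\det M_\ell)^c\text{ is trivial on }G_{kL'}\text{ for all }\ell\in S.
\end{equation}

Let $\Omega$ be the Galois extension of $K$ cut out by $\varrho\colon G_K\to\prod_{\ell\in S}\GL(M_\ell)$, and let $k_1=\kappa(\Omega)$. Then
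$$\Gal(k_1/L')=\varrho(G_K)/\varrho(G_{K\bar\Q}).$$
Let $k_2\subset k_1$ be the subfield cut out by the characters $\det M_\ell$. By Proposition~\ref{family}(1), $k_1/k_2$ is finite, say $k_1=k_2(\xi)$. By \eqref{bounded}, $kk_2/kL'$ is abelian of exponent dividing $c$, so it is a compositum of extensions of degree $\le c$. Hence $k_1\subset k(d)$ as soon as $d\ge c[L':\Q]$ and $d\ge[\Q(\xi):\Q]$.

It remains to apply Lemma~\ref{kummer} with $\cO=\cO_E$. Let $h_E$ be the class number of $E$. In case (a), $A(\Omega)$ contains $A[\lambda^\infty]$, and we take each $\beta_i$ to be a generator of $\lambda^{h_E}$. In case (b), choose infinitely many of the primes $\lambda$ in a single ideal class, and divide them into disjoint sets of size $h_E$. Let $\beta_i$ generate the product of the $i$th set. The kernel of $\beta_1\cdots\beta_i$ is a direct sum of groups $A[\lambda]$, so it lies in $A(\Omega)$. In both cases the field $\Omega'$ given by the lemma has all the required properties.
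\end{proof}

We close with two examples concerning the form of the hypotheses.

The tower \eqref{tower} cannot be allowed to have infinite length. Let $A$ be the curve $y^2=x^3-x$ over $\Q$, let $Q_0$ be its generic point, and let $2Q_i=Q_{i-1}$. Each extension $\Q(Q_i)/\Q(Q_{i-1})$ is Galois, and the union of these fields has constant field $\Q$. But $Q_0$ is infinitely $2$-divisible over the union.

Nor can Hecke characters be replaced by roots of unity when the constants are not Galois over $\Q$. For the same curve, let $k=\Q(i)(A[(2+i)^\infty])$. The ramification indices of $k/\Q(i)$ are bounded away from the prime $2+i$, so every rational prime has a place of $k$ above it with uniformly bounded ramification index. Therefore $[k(\mu_n):k]\to\infty$, although $A(k)_\tor$ is infinite.

\end{document}
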